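\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}[1]{\operatorname{\mathbf{P}}\left(#1\right)}
\newcommand{\E}[1]{\operatorname{\mathbf{E}}\left[#1\right]}
\newcommand{\vol}[1]{\operatorname{vol}\left(#1\right)}
\newcommand{\isol}{\mathrm{isol}}
\newcommand{\perc}{\mathrm{perc}}
\newcommand{\nonperc}{\mathrm{nonperc}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Tails for the Isolation and Percolation Times\\ of Poisson Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start independent Brownian motions from a Poisson point process of intensity $\lambda$ in $\R^d$, and wait until none of them is within distance $r$ of the origin. We find the logarithmic asymptotics of the probability that this takes longer than $t$. The exponent is asymptotic to $\frac{1}{2\sqrt2\,r}\sqrt t\,\log t\,\sqrt{\log\log t}$ for $d=1$, to $\frac{2}{r^2}\,t\log\log t/\log t$ for $d=2$, and to a constant multiple of $t$ for $d\ge3$. We also treat the first time at which the origin leaves, and the first time at which it joins, the infinite component of the supercritical mobile geometric graph. For the latter the exponent is asymptotic to $2\pi(\sqrt\lambda-\sqrt{\lc})^2\,t/\log t$ for $d=2$ and to a constant multiple of $t$ for $d\geq3$. These results answer both questions posed by Peres, Sousi and Stauffer.
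\newline
MSC 2020 \emph{subject classifications.} Primary 60G55; Secondary 60J65, 60F10, 60K35.
\end{abstract}

\section{Introduction}

Consider a Poisson point process $\Pi_0$ of intensity $\lambda>0$ in $\R^d$. Its points, called nodes, perform independent standard Brownian motions, and $\Pi_s$ denotes the set of their positions at time $s$. A target sits at the origin. Fix $r>0$, write $B(x,r)$ for the closed ball of radius $r$ about $x$, and put $B=B(0,r)$ and $v=\vol{B}$. The \emph{isolation time} of the target is
$$
   T_\isol=\inf\{s\ge0\colon \Pi_s\cap B=\emptyset\}.
$$
Let $\Psi_1(t)=\sqrt t$, $\Psi_2(t)=\log t$, and $\Psi_d(t)=1$ for $d\ge3$. Peres, Sousi and Stauffer~\cite{PSS} proved that $\pr{T_\isol>t}\le\exp(-ct/\Psi_d(t))$. Their lower bounds are $\exp(-C\sqrt t\log t\log\log t)$ for $d=1$ and $e^{-Ct}$ for $d\ge2$. They asked whether $T=T_\isol$ satisfies
\begin{equation}\label{eq:question}
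   \pr{T>t}=\exp\left(-\tilde c_d\frac{t}{\Psi_d(t)}(1+o(1))\right)
\end{equation}
for some constant $\tilde c_d$. Our first theorem, proved in Sections~\ref{sec:upper}--\ref{sec:lower2}, shows that the answer is yes for $d\ge3$ and no for $d=1,2$. In the two low dimensions neither of the earlier bounds has the correct order. Throughout the paper we write
$$\ell=\ell(t)=\log\log t.$$

\begin{theorem}\label{thm:isol}
For all $\lambda,r>0$, the following hold as $t\to\infty$.
\begin{enumerate}[(i)]
\item If $d=1$, then
$$\pr{T_\isol>t}=\exp\left(-\frac{1+o(1)}{2\sqrt2\,r}\,\sqrt t\,\log t\,\sqrt{\log\log t}\right).$$
\item If $d=2$, then
\begin{equation}\label{eq:planar}
\pr{T_\isol>t}=\exp\left(-\frac{2t}{r^2\log t}\Big(\ell-2r\sqrt{\pi\lambda\ell}+O(\log\ell)\Big)\right).
\end{equation}
\item If $d\ge3$, there is $\gamma_\isol\in(0,\infty)$ such that $\pr{T_\isol>t}=e^{-(\gamma_\isol+o(1))t}$. Moreover, for fixed $d$ and $r$ we have $\log\gamma_\isol\sim-\lambda v$ as $\lambda\to\infty$.
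\end{enumerate}
\end{theorem}

The following heuristic explains why the leading terms in (i) and (ii) do not involve $\lambda$. If the mean number of nodes in $B$ is kept at a high level $M$, then roughly $te^{-M}$ gaps remain to be filled. Keeping that level has a logarithmic cost of about $M\sqrt{2t\log M}/(2r)$ for $d=1$ and $2Mt/(r^2\log t)$ for $d=2$. The two costs balance at $M\approx\frac12\log t$ and at $M\approx\log\log t$, respectively.

The second question in~\cite{PSS} concerns the \emph{mobile geometric graph} $G_s$, in which two nodes of $\Pi_s$ are adjacent when their distance is at most $r$. Let $d\ge2$, and let $\lc=\lc(d,r)$ be the critical intensity for the existence of an infinite component. We say that the target \emph{percolates} at time $s$ if $B$ contains a node of an infinite component of $G_s$. Let $T_\perc$ and $T_\nonperc$ be the infima of the times at which the target does and does not percolate, respectively. The question is whether they satisfy~\eqref{eq:question} when $\lambda>\lc$. For $T_\nonperc$ the answer again depends on the dimension, as we show in Section~\ref{sec:nonperc}.

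\begin{theorem}\label{thm:nonperc}
Let $\lambda>\lc$. If $d=2$, then~\eqref{eq:planar} holds with $T_\nonperc$ in place of $T_\isol$. If $d\ge3$, there is $\gamma_\nonperc\in(0,\infty)$ such that $\pr{T_\nonperc>t}=e^{-(\gamma_\nonperc+o(1))t}$.
\end{theorem}

For the percolation time, Peres, Sinclair, Sousi and Stauffer~\cite{PSSS} proved that, for $d\geq2$, $\lambda>\lc$ and all large $t$,
\begin{equation}\label{eq:psss}
   \pr{T_\perc>t}\le\exp\left(-c\,\frac{t}{\log^{3+6/d}t}\right).
\end{equation}
In Sections~\ref{sec:perc2} and~\ref{sec:perc3} we show that $T_\perc$ satisfies~\eqref{eq:question} in every dimension $d\ge2$.

\begin{theorem}\label{thm:perc}
Let $\lambda>\lc$. If $d=2$, then
$$
   \pr{T_\perc>t}=\exp\left(-2\pi\big(\sqrt\lambda-\sqrt{\lc}\big)^2\frac{t}{\log t}(1+o(1))\right).
$$
If $d\ge3$, there is $\gamma_\perc\in(0,\infty)$ such that $\pr{T_\perc>t}=e^{-(\gamma_\perc+o(1))t}$.
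\end{theorem}

Related work, the sources of the ideas we use, and some remaining questions are discussed in Section~\ref{sec:questions}.

We end the introduction with some conventions. The letters $c,C$ denote positive constants that do not depend on $t$, and $t$ is taken large when needed. We extend the trajectories of the nodes to negative times by independent Brownian motions. They then form a Poisson process on path space, whose intensity measure $\mu$ is invariant under time shifts.

Let $A_\isol(t)$, $A_\nonperc(t)$ and $A_\perc(t)$ be the events that, at every time in $[0,t]$, respectively $B$ contains a node, the target percolates, and the target does not percolate. Their complements are projections of Borel sets, so they are measurable in the completed space. Since $A_*(t+1)\subseteq\{T_*>t\}\subseteq A_*(t)$, it suffices to prove the theorems for these events. Each of them is monotone in the set of trajectories. The Harris--FKG inequality for Poisson processes~\cite[Theorem~20.4]{LP} therefore gives $\pr{A_*(s+t)}\ge\pr{A_*(s)}\pr{A_*(t)}$, and by Fekete's lemma
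\begin{equation}\label{eq:fekete}
   \gamma_*:=\lim_{t\to\infty}-\frac1t\log\pr{A_*(t)}=\inf_{t>0}-\frac1t\log\pr{A_*(t)}
\end{equation}
exists, provided that $\pr{A_*(t)}>0$ for some $t>0$.

\section{Proof of the upper bound}\label{sec:upper}

We first outline the argument. Reveal the positions of all nodes at the multiples of a time step $\tau$. What remains is a family of independent Brownian bridges, so the events that $B$ is empty at the midpoints of different steps are conditionally independent. Either the conditional mean number of nodes in $B$, averaged over the midpoints, is at most $M$, or it is larger. In the first case it is unlikely that $B$ is occupied at every midpoint. The second case is a large deviation for a linear statistic of the Poisson process. The two terms in the next lemma correspond to these two cases.

\begin{lemma}\label{lem:upper}
Let $t\ge\tau>0$ and $n=\lfloor t/\tau\rfloor$, and assume that $\eps:=v\,(2/(\pi\tau))^{d/2}<1$. Let $\beta\ge0$ and $\Gamma\ge1$ satisfy
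\begin{equation}\label{eq:green}
   v\sum_{i=1}^n(2\pi i\tau)^{-d/2}e^{-\beta i}\le\Gamma .
\end{equation}
Then, for all $M>0$ and $u\in(0,1)$,
\begin{equation}\label{eq:upper}
   \pr{A_\isol(t)}\le\exp\left(-ne^{-M/(1-\eps)}\right)
   +\exp\left(-\frac{nu}{\Gamma}\left[\Big(1-\frac1\Gamma\Big)M-\frac{\lambda v\,e^{\beta n}}{1-u}\right]\right).
\end{equation}
\end{lemma}

We deduce the consequences of the lemma before proving it.

\begin{proof}[{\bf Proof of the upper bounds in Theorem~\ref{thm:isol}(i) and (ii)}]
For $d=1$ we take
$$
   \tau=\log t,\qquad \beta=\frac{\ell-2\log\ell}{n},\qquad \Gamma=\frac{2r}{\sqrt{2\tau\beta}},\qquad
   M=(1-\eps)\Big(\tfrac12\log t-3\ell\Big),\qquad u=1-\frac1\ell .
$$
Condition~\eqref{eq:green} holds because $\sum_{i\ge1}i^{-1/2}e^{-\beta i}\le\sqrt{\pi/\beta}$. The first term in~\eqref{eq:upper} is $\exp(-(1+o(1))\sqrt t\log^2t)$, which is negligible. For the second term, note that $\eps\to0$, $\Gamma\to\infty$, $n/\Gamma\sim\sqrt{2t\ell}/(2r)$ and $e^{\beta n}/(1-u)=(\log t)/\ell=o(M)$. Its exponent is therefore asymptotic to $-\frac{\sqrt{2t\ell}}{2r}\cdot\frac12\log t$, as required.

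For $d=2$ we take
$$
   \tau=\ell,\qquad\beta=0,\qquad\Gamma=\frac{v\log t}{2\pi\tau},\qquad M=(1-\eps)(\ell-3\log\ell),\qquad u=1-\sqrt{\lambda v/M}.
$$
Condition~\eqref{eq:green} holds because $1+\log n\le\log t$. The first term in~\eqref{eq:upper} is $\exp(-(1+o(1))t\ell^2/\log t)$, which is again negligible. Since $M/\Gamma\to0$, the second term is
$$
   \exp\left(-\frac n\Gamma\Big[\big(\sqrt M-\sqrt{\lambda v}\big)^2-o(1)\Big]\right).
$$
It remains to note that $v=\pi r^2$, that $n/\Gamma=\frac{2t}{r^2\log t}(1+O(\ell/t))$, and that $M=\ell+O(\log\ell)$ because $\eps=O(1/\ell)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:isol}(iii)}]
Fix $\alpha\in(0,\min\{r,1\})$. Choose $s_0>0$ so that a Brownian motion stays within distance $\alpha$ of its starting point during $[0,s_0]$ with probability at least $1-\alpha$. Call the nodes that do so \emph{$\alpha$-slow}. Their initial positions form a homogeneous Poisson process of intensity at least $(1-\alpha)\lambda$. Hence
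$$
   \pr{A_\isol(s_0)}\ge1-\exp\big(-(1-\alpha)\lambda\vol{B(0,r-\alpha)}\big).
$$
By~\eqref{eq:fekete}, $\gamma_\isol$ exists and is finite. Letting $\lambda\to\infty$ and then $\alpha\to0$ gives $\limsup_{\lambda\to\infty}\lambda^{-1}\log\gamma_\isol\le-v$.

Next fix $\delta\in(0,1)$, and take $\beta=0$, $\Gamma=1/\delta$, $u=\delta$ and $M=\lambda v(1-\delta)^{-3}$. Since $d\ge3$, we can choose $\tau$, independently of $\lambda$, so large that $\eps\le\delta$ and~\eqref{eq:green} holds for every $n$. Lemma~\ref{lem:upper} gives
$$
   \gamma_\isol\ge\tau^{-1}\min\big\{e^{-\lambda v(1-\delta)^{-4}},\ \delta^3\lambda v\big\}.
$$
Thus $\gamma_\isol>0$. Letting $\lambda\to\infty$ and then $\delta\to0$ completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:upper}}]
Let $s_k=(k-\frac12)\tau$ for $1\le k\le n$, and let $\mathcal G$ be generated by the positions of the labelled nodes at times $0,\tau,\dots,n\tau$. Given $\mathcal G$, the positions of the nodes at the times $s_k$ are Gaussian with covariance $\frac\tau4I$, and they are independent over both the nodes and $k$. So the conditional probability $p_{i,k}$ that node $i$ is in $B$ at time $s_k$ is at most $\eps$. With $m_k=\sum_ip_{i,k}$ we get
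$$
   \pr{\Pi_{s_k}\cap B=\emptyset\mid\mathcal G}=\prod_i(1-p_{i,k})\ge e^{-m_k/(1-\eps)}.
$$
Put $\bar m=\frac1n\sum_km_k$. Conditional independence and convexity give
$$
   \pr{A_\isol(t)\mid\mathcal G}\le\exp\Big(-\sum_ke^{-m_k/(1-\eps)}\Big)\le\exp\left(-ne^{-\bar m/(1-\eps)}\right).
$$
It therefore suffices to bound $\pr{\bar m>M}$ by the second term in~\eqref{eq:upper}.

Let $Z=\sum_k\#(\Pi_{s_k}\cap B)$, so that $n\bar m=\E{Z\mid\mathcal G}$, and let $a=u/\Gamma$. By the inequalities of Markov and Jensen,
\begin{equation}\label{eq:markov}
   \pr{\bar m>M}\le(1+a)^{-nM}\,\E{(1+a)^Z}.
\end{equation}
For a path $\omega$, let $I_k$ be the indicator of $\omega(s_k)\in B$. The Laplace functional of the Poisson process gives
$$
   \log\E{(1+a)^Z}=\int\Big(\prod_k(1+aI_k)-1\Big)d\mu
   =\sum_{j\ge0}a^{j+1}\sum_{k_0<\dots<k_j}\int I_{k_0}\cdots I_{k_j}\,d\mu .
$$
Write $i_h=k_h-k_{h-1}$, so that $i_1+\dots+i_j\le n$. By the Markov property, the last integral is at most
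$$
   \lambda v\prod_{h=1}^jv(2\pi i_h\tau)^{-d/2}\le\lambda v\,e^{\beta n}\prod_{h=1}^jv(2\pi i_h\tau)^{-d/2}e^{-\beta i_h}.
$$
Summing over $k_0,i_1,\dots,i_j$ and $j$, we obtain $\log\E{(1+a)^Z}\le\lambda v\,na\,e^{\beta n}/(1-u)$. Insert this in~\eqref{eq:markov} and use $\log(1+a)\ge a(1-1/\Gamma)$.
\end{proof}

\section{Lower bound in $d=1$}\label{sec:lower1}

The lower bounds in dimensions one and two come from a test function on the space of configurations. The test function is a product of two factors. One changes the density of the nodes, and the other vanishes on the forbidden configurations. We use the following standard spectral bound, in which norms are taken in $L^2$ of Lebesgue measure.

\begin{lemma}\label{lem:spectral}
Let $W$ be a Brownian motion on $\R^m$ or on a flat torus. Let $F\ge0$ be a Lipschitz function with compact support that is not identically zero. Then
$$
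   \int F(x)\,\mathbf E_x\big[F(W_t);\ F(W_s)>0\text{ for all }s\le t\big]\,dx\ \ge\ \|F\|^2\exp\left(-\frac t2\,\frac{\|\nabla F\|^2}{\|F\|^2}\right).
$$
\end{lemma}

\begin{proof}[{\bf Proof}]
Let $D=\{F>0\}$. The functions $(F-\eps)_+$ have compact support in $D$ and converge to $F$ in $H^1$. Hence $F\in H^1_0(D)$, which is the form domain of Brownian motion killed on leaving $D$. By the spectral theorem, the left-hand side equals $\int e^{-ty}\,\nu(dy)$ for a measure $\nu$ on $[0,\infty)$ with mass $\|F\|^2$ and first moment $\frac12\|\nabla F\|^2$. The claim follows from Jensen's inequality.
\end{proof}

\begin{proof}[{\bf Proof of the lower bound in Theorem~\ref{thm:isol}(i)}]
Fix $r'\in(0,r)$ and set
$$
   \theta=\sqrt{2\ell/t},\qquad N=\left\lceil\frac{r\log t}{4r'^2\theta}\right\rceil,\qquad h(x)=\big(e^{-\theta|x|}-e^{-\theta\sqrt t}\big)_+ .
$$
Since $\theta\to0$ and $\theta\sqrt t\to\infty$, we have $\|h\|^2\sim1/\theta$, and $h\to1$ uniformly on $[-r,r]$. Also $\|h'\|^2\le\theta$. Let $\psi$ equal $1$ on $[0,r']$, equal $0$ on $[r,\infty)$, and be linear in between. On $\R^N$ define
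$$
   H(x)=\prod_{i=1}^Nh(x_i),\qquad\chi(x)=\psi\big(\min_i|x_i|\big),\qquad F=H\chi .
$$
Under the probability density $H^2/\|H\|^2$ the coordinates are independent, and each lies in $(-r',r')$ with probability $(2r'+o(1))\theta$. The probability $p$ that none of them does so satisfies
$$
   p\le\exp\big(-(2r'+o(1))\theta N\big)=t^{-r/(2r')+o(1)}.
$$
As $r>r'$ and $N\theta^2\ge t^{-1/2}$, we have $p=o(N\theta^2)$. Now $\|F\|^2\ge(1-p)\|H\|^2$, and
$$
   \|\nabla F\|\le\|\nabla H\|+\|H\nabla\chi\|\le\|H\|\left(\sqrt N\,\frac{\|h'\|}{\|h\|}+\frac{\sqrt p}{r-r'}\right)\le(1+o(1))\,\theta\sqrt N\,\|H\|.
$$

We ask that exactly $N$ nodes start in $[-\sqrt t,\sqrt t]$, and that $F$, evaluated at the positions of these nodes, stays positive during $[0,t]$. This implies $A_\isol(t)$. Since $F\le1$ and $F$ is supported in $[-\sqrt t,\sqrt t]^N$, Lemma~\ref{lem:spectral} gives
$$
   \pr{A_\isol(t)}\ge e^{-2\lambda\sqrt t}\,\frac{\lambda^N}{N!}\,(1-p)\|h\|^{2N}\exp\left(-(1+o(1))\frac{N\theta^2t}{2}\right).
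$$
We have $N!\le N^N$, $\log(N/\|h\|^2)\sim\ell$ and $\theta^2t/2=\ell$. Therefore
$$
   -\log\pr{A_\isol(t)}\le(2+o(1))N\ell=(1+o(1))\frac{r}{2\sqrt2\,r'^2}\sqrt{t\ell}\,\log t .
$$
Letting $r'\uparrow r$ finishes the proof.
\end{proof}

\section{Lower bound in $d=2$}\label{sec:lower2}

In the plane, one proposition gives the lower bounds in all three theorems. Let $R=\ell^2$. For a locally finite set $\eta\subset\R^2$ define
$$
   \sigma(\eta)=\min\ \max\big\{|y_1-y_0|,\dots,|y_m-y_{m-1}|,\ (R-|y_m|)_+\big\},
$$
where the minimum is over $m\ge0$ and $y_1,\dots,y_m\in\eta$, and $y_0=0$. Thus $\sigma(\eta)$ is the smallest step length with which one can leave $B(0,R)$ from the origin by stepping on $\eta$. Cutting a chain just before its first point outside $B(0,R)$ does not increase the maximum, so $\sigma$ depends only on $\eta\cap B(0,R)$. For a fixed number of points, $\sigma$ is a minimum of $2$-Lipschitz functions of the vector of their positions, and so it is $2$-Lipschitz. Let $\Phi_\rho$ denote a Poisson point process of intensity $\rho$.

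\begin{proposition}\label{pro:planar}
Let $\rho\in(0,\ell^2]$ and let $\psi\colon[0,\infty)\to[0,1]$ be $\ell$-Lipschitz; both may depend on $t$. Assume that
\begin{equation}\label{eq:p}
   p:=\pr{\psi(\sigma(\Phi_\rho))<1}=o\left(\frac1{\ell^2\log t}\right).
\end{equation}
Then the event $A=\{\psi(\sigma(\Pi_s))>0\text{ for all }s\in[0,t]\}$ satisfies
$$
   -\log\pr{A}\le\frac{2\pi t}{\log t}\Big[\big(1+O(1/\ell)\big)\big(\sqrt\rho-\sqrt\lambda\big)^2+o(1)\Big].
$$
\end{proposition}

\begin{proof}[{\bf Proof}]
Wrap the trajectories that start in $[-t^2/2,t^2/2)^2$ around the torus $\mathbb T$ of side $t^2$. The wrapped and the original systems agree in $B(0,R)$ throughout $[0,t]$, unless a node from this square travels a distance $t^2/4$ or a node from outside it reaches $B(0,R)$. By the Gaussian tail bound this has probability at most $e^{-t^2}$, which is negligible. So we may work on $\mathbb T$, where the system is still stationary.

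Let $L=\sqrt t\,e^{-\ell^2/2}$. Define $g=1$ on $B(0,R)$, $g=0$ outside $B(0,L)$, and $g(x)=\log(L/|x|)/\log(L/R)$ in between. Put $h=1+(\sqrt{\rho/\lambda}-1)g$, which is positive. Then
\begin{equation}\label{eq:energy}
   \lambda\int|\nabla h|^2=\big(\sqrt\rho-\sqrt\lambda\big)^2\frac{2\pi}{\log(L/R)}=\big(\sqrt\rho-\sqrt\lambda\big)^2\frac{4\pi}{\log t}\big(1+O(\ell^2/\log t)\big).
\end{equation}
For a configuration $\eta$ on $\mathbb T$, let $H(\eta)=\prod_{x\in\eta}h(x)$, $\chi(\eta)=\psi(\sigma(\eta))$ and $F=H\chi$. Where no argument is shown, these functions are evaluated at $\Pi_0$. We condition on the number $N$ of nodes and apply Lemma~\ref{lem:spectral} on $\mathbb T^N$. We then average over $N$, using the convexity of $(x,y)\mapsto xe^{-y/x}$. This gives
\begin{equation}\label{eq:rr}
   \E{F(\Pi_0)F(\Pi_t);A}\ge\E{F^2}\exp\left(-\frac t2\,\frac{\E{|\nabla F|^2}}{\E{F^2}}\right).
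\end{equation}

Let $\widehat{\mathbf E}$ denote expectation under the law with density $H^2/\E{H^2}$. Under this law the configuration is Poisson with intensity $\lambda h^2$, which equals $\rho$ on $B(0,R)$. In particular $\widehat{\mathbf E}[\chi^2]\ge1-p$. Also $\widehat{\mathbf E}[|\nabla\chi|^2]\le4\ell^2p$, because $\nabla\chi=0$ almost everywhere on $\{\chi=1\}$. Since $h$ is constant on $B(0,R)$ and $\chi$ depends only on the points in that ball, almost everywhere
$$
   |\nabla F|^2=H^2\left(\chi^2\sum_{x\in\eta}\frac{|\nabla h(x)|^2}{h(x)^2}+|\nabla\chi|^2\right).
$$
Under $\widehat{\mathbf E}$ the sum is independent of $\chi$ and has mean $\lambda\int|\nabla h|^2$. Consequently
\begin{equation}\label{eq:quotient}
   \frac{\E{|\nabla F|^2}}{\E{F^2}}\le\lambda\int|\nabla h|^2+\frac{4\ell^2p}{1-p}=\lambda\int|\nabla h|^2+o\Big(\frac1{\log t}\Big).
\end{equation}

By H\"older's inequality, the left-hand side of~\eqref{eq:rr} is at most $\E{H^\ell}^{2/\ell}\pr{A}^{1-2/\ell}$. For $q>0$ we have $\log\E{H^q}=\lambda\int(h^q-1)$. Since $h\le C\ell$, $L^2=te^{-\ell^2}$ and $\log t=e^\ell$, it follows that
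$$
   \log\E{H^\ell}\le\lambda\pi L^2(C\ell)^\ell=o\Big(\frac t{\log t}\Big),\qquad
   -\log\E{F^2}\le\lambda\pi L^2-\log(1-p)=o\Big(\frac t{\log t}\Big).
$$
Combining these bounds with \eqref{eq:energy}--\eqref{eq:quotient} proves the proposition.
\end{proof}

\begin{proof}[{\bf Proof of the lower bound in Theorem~\ref{thm:isol}(ii)}]
Let $r'=r-1/\ell$ and $\rho=(\ell+13\log\ell)/(\pi r'^2)$. Let $\psi$ equal $1$ on $[0,r']$, equal $0$ on $[r,\infty)$, and be linear in between. We check~\eqref{eq:p}.

Suppose that $\sigma(\Phi_\rho)>r'$, and join the points of $\Phi_\rho\cup\{0\}$ that are within distance $r'$ of each other. The component of the origin is then contained in $B(0,R)$. Let $x$ be its leftmost point and $y$ its rightmost point; they may coincide. The open left half of $B(x,r')$ and the open right half of $B(y,r')$ are disjoint and contain no point of $\Phi_\rho$. Summing over the possible pairs $(x,y)$ with the Mecke formula, we get
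$$
   p\le(2+\rho\pi R^2)^2e^{-\rho\pi r'^2}=O\left(\frac{\ell^{10}}{\ell^{13}\log t}\right).
$$
So Proposition~\ref{pro:planar} applies. Since $\rho=\ell/(\pi r^2)+O(\log\ell)$, it yields
\begin{equation}\label{eq:near}
   \pr{\sigma(\Pi_s)<r\text{ for all }s\in[0,t]}\ge\exp\left(-\frac{2t}{r^2\log t}\Big(\ell-2r\sqrt{\pi\lambda\ell}+O(\log\ell)\Big)\right).
\end{equation}
When $R>r$, the inequality $\sigma(\Pi_s)<r$ forces $B$ to contain a node, which completes the proof.
\end{proof}

\section{The non-percolation time}\label{sec:nonperc}

We recall three facts about the graph on $\Phi_\rho$ with connection radius $r$. The first two can be found in~\cite[Chapter~10]{Penrose}. The third is due to Penrose and Pisztora~\cite{PP}; see also~\cite[Chapter~10]{Penrose}. Each holds for all large $s$, with $c>0$ independent of $s$.
\begin{enumerate}[(P1)]
\item If $\rho<\lc$, the probability that a point added at the origin is connected to a point outside $B(0,s)$ is at most $e^{-cs}$.
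\item If $d=2$ and $\rho>\lc$, then with probability at least $1-e^{-cs}$ a given $2s\times s$ rectangle contains a path whose ends are within distance $r/2$ of the two short sides.
\item If $d\ge2$ and $\rho>\lc$, there is $\kappa=\kappa(\rho)>0$ with the following property. For each $\kappa'>0$ there is $c>0$ such that, with probability at least $1-\exp(-cs^{d-1})$, the graph restricted to a given cube of side $s$ has largest component of size at least $\kappa s^d$ and second largest component of size less than $\kappa's^d$.
\end{enumerate}
By scaling, the critical intensity is a continuous function of the connection radius.

For $d=2$, let $C(S,t)$ be the following increasing event: for every $s\in[0,t]$, an infinite component of $G_s$ contains a closed path in $B(0,S)$ that winds around the origin. If two segments of length at most $r$ intersect, then an endpoint of one is within distance $r$ of an endpoint of the other. It follows that
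\begin{equation}\label{eq:glue}
\begin{gathered}
   \text{on $C(S,t)$, the target percolates at every time $s\le t$}\\
   \text{at which it is connected to a node outside $B(0,S)$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:far}
Let $\lambda>\lc$. For all $d\ge2$ there is $s_0>0$ such that $\pr{A_\nonperc(s_0)}>0$. For $d=2$ we have $\pr{C(S,t)}\ge(1-e^{-cS})^{Ct}$ for all $t\ge1$ and all large $S$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Choose $\alpha>0$ so small that the intensity $(1-\alpha)\lambda$ is supercritical for the radius $r-2\alpha$. Define $s_0$ and the $\alpha$-slow nodes as in Section~\ref{sec:upper}. Let $G'$ be the graph with radius $r-2\alpha$ on the initial positions of the slow nodes. It is supercritical, and each of its edges is present in $G_s$ for all $s\le s_0$. With positive probability an infinite component of $G'$ meets $B(0,r-2\alpha)$, and this implies $A_\nonperc(s_0)$.

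Now let $d=2$, and apply (P2) to $G'$. Gluing the crossings of a bounded number of overlapping rectangles, with sides of order $S$, gives a closed path around the origin in $B(0,S/2)\setminus B(0,S/8)$. Crossings of a chain of rectangles of doubling sizes connect this path to infinity. The probability that one of these crossings is missing is at most $C\sum_{i\ge0}e^{-c2^iS}$. Moving the vertices by at most $\alpha$ does not change the winding number, so $\pr{C(S,s_0)}\ge1-e^{-cS}$ after decreasing $c$. The Harris--FKG inequality and stationarity extend this to $[0,t]$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:nonperc}}]
Since $A_\nonperc(t)\subseteq A_\isol(t)$, the upper bounds of Theorem~\ref{thm:isol} apply. For $d\ge3$, Lemma~\ref{lem:far} and~\eqref{eq:fekete} show that $\gamma_\nonperc$ exists and is finite, and $\gamma_\nonperc\ge\gamma_\isol>0$.

For $d=2$, the event in~\eqref{eq:near} and the event $C(R/2,t)$ together imply $A_\nonperc(t)$, by~\eqref{eq:glue}. Both events are increasing. As $R=\ell^2$, Lemma~\ref{lem:far} gives $-\log\pr{C(R/2,t)}\le Cte^{-c\ell^2}=o(t/\log t)$. The Harris--FKG inequality now gives the lower bound.
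\end{proof}

\section{The percolation time in $d=2$}\label{sec:perc2}

\begin{proof}[{\bf Proof of the lower bound in Theorem~\ref{thm:perc} for $d=2$}]
Fix $\rho\in(0,\lc)$, and fix $r'>r$ such that $\rho$ is subcritical for the radius $r'$. Let $\psi$ equal $0$ on $[0,r]$, equal $1$ on $[r',\infty)$, and be linear in between. By (P1), $p\le\pr{\sigma(\Phi_\rho)\le r'}\le e^{-c\ell^2}$, so~\eqref{eq:p} holds. If $\sigma(\Pi_s)>r$, then the target does not percolate at time $s$. Apply Proposition~\ref{pro:planar} and let $\rho\uparrow\lc$.
\end{proof}

The idea of the upper bound is to monitor the density of nodes in cells of polylogarithmic size. Keeping some cell below the critical density at most times has exactly the claimed cost, even if the cell is allowed to change with time. When no cell is sparse, the bound~\eqref{eq:psss}, applied over a polylogarithmic time, shows that avoiding percolation is much more expensive. Over such a short time the logarithmic loss in~\eqref{eq:psss} is only a power of $\log\log t$.

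Fix $\lambda_1\in(\lc,\lambda)$ and set
$$
   b=\log^2t,\qquad\tau=b^2\sqrt{\log t},\qquad n=\lfloor t/\tau\rfloor .
$$
Tile the plane by squares of side $b$, and call those that meet $B(0,t^3)$ \emph{cells}. There are at most $t^6$ cells. A step $k\in\{0,\dots,n-1\}$ is \emph{dense} if every cell contains at least $\lambda_1b^2$ nodes at time $k\tau$. Let $V_k$ be the event that at no time in $[k\tau,(k+1)\tau]$ is the target connected to a node outside $B(0,t^2)$. Let $\mathcal F_s$ be generated by the trajectories up to time $s$.

\begin{lemma}\label{lem:dense}
For fixed $\delta\in(0,1)$, the probability that fewer than $\delta n$ steps are dense is at most
$$
   \exp\left(-(1-\delta-o(1))\,2\pi\big(\sqrt\lambda-\sqrt{\lambda_1}\big)^2\frac t{\log t}\right).
$$
\end{lemma}

\begin{lemma}\label{lem:trial}
On the event that step $k$ is dense, $\pr{V_k\mid\mathcal F_{k\tau}}\le q:=\exp(-c\tau/\sqrt{\log t})$.
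\end{lemma}

\begin{proof}[{\bf Proof of the upper bound in Theorem~\ref{thm:perc} for $d=2$}]
By~\eqref{eq:glue}, $A_\perc(t)\cap C(t^2,t)\subseteq\bigcap_kV_k$. By Lemma~\ref{lem:far}, $C(t^2,t)$ fails with probability at most $Cte^{-ct^2}$. Lemma~\ref{lem:trial} shows that $\prod_{k<m}\mathbf 1_{V_k}\,q^{-\mathbf 1(k\text{ is dense})}$ is a supermartingale in $m$. Hence the probability that all the $V_k$ occur and at least $\delta n$ steps are dense is at most $q^{\delta n}\le\exp(-c\delta t/\sqrt{\log t})$. Both bounds are negligible compared with that of Lemma~\ref{lem:dense}. Let $\delta\downarrow0$ and $\lambda_1\downarrow\lc$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:dense}}]
On the event in question there are a set $\mathcal S$ of at least $(1-\delta)n$ steps and cells $(Q_k)_{k\in\mathcal S}$ such that
$$Z:=\sum_{k\in\mathcal S}\#(\Pi_{k\tau}\cap Q_k)\le\lambda_1b^2|\mathcal S|.$$
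The number of choices of $\mathcal S$ and $(Q_k)$ is at most $(1+t^6)^n=e^{o(t/\log t)}$. So it suffices to bound this probability uniformly for a fixed choice.

All indices below range over $\mathcal S$. Let $a\in(0,1)$. For a path $\omega$, let $I_k$ be the indicator of $\omega(k\tau)\in Q_k$, and let $J_k=I_k\prod_{j>k}(1-aI_j)$. Telescoping gives
$$
   1-\prod_k(1-aI_k)=a\sum_kJ_k,\qquad I_k=J_k+a\sum_{j>k}I_kJ_j .
$$
Put $U_k=\int J_k\,d\mu$. The first identity gives $\log\E{(1-a)^Z}=-a\sum_kU_k$. For $j>k$, the image of $I_k\,d\mu$ under $\omega\mapsto\omega(j\tau)$ has density at most $\lambda b^2/(2\pi(j-k)\tau)$, while the image of $\mu$ has density $\lambda$. By the Markov property,
$$\int I_kJ_j\,d\mu\le\frac{b^2}{2\pi(j-k)\tau}\,U_j.$$
Integrating the second identity and summing over $k$, we obtain
$$
   \lambda b^2|\mathcal S|\le(1+a\Gamma)\sum_kU_k,\qquad\text{where }\ \Gamma=\frac{b^2\log t}{2\pi\tau}\ \ge\ \sum_{i=1}^n\frac{b^2}{2\pi i\tau}.
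$$
Take $a=u/\Gamma$ with $u=\sqrt{\lambda/\lambda_1}-1$. Since $\Gamma\to\infty$, we have $-\log(1-a)\sim a$. Markov's inequality gives
\begin{align*}
   \log\pr{Z\le\lambda_1b^2|\mathcal S|}&\le-\frac{b^2|\mathcal S|}{\Gamma}\left(\frac{\lambda u}{1+u}-\lambda_1u-o(1)\right)\\
   &=-\frac{2\pi\tau|\mathcal S|}{\log t}\Big(\big(\sqrt\lambda-\sqrt{\lambda_1}\big)^2-o(1)\Big).
\end{align*}
As $\tau|\mathcal S|\ge(1-\delta-o(1))t$, the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:trial}}]
We use the coupling of~\cite{SS,PSSS}, and include its construction. We may take $k=0$ and start from a fixed dense configuration. Fix $\lc<\lambda_3<\lambda_2<\lambda_1$. Take independent Poisson variables $N_Q$ of mean $\lambda_2b^2$, one for each cell $Q$. Select $N_Q$ nodes in each $Q$, adding fictitious ones if there are not enough. The probability that a fictitious node is needed is at most $t^6e^{-cb^2}$.

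The position at time $\tau/2$ of a node selected in $Q$ has density at least
$$f_Q(y)=\inf_{x\in Q}\frac1{\pi\tau}e^{-|x-y|^2/\tau}.$$
We can therefore sample it so that, with probability $\int f_Q$, the node is marked and its position has density proportional to $f_Q$. At time $\tau/2$ the marked nodes form a Poisson process of intensity
$$
   \lambda_2b^2\sum_Qf_Q(y)\ge\lambda_2\int_{B(0,t^3)}\frac1{\pi\tau}e^{-(|x-y|+2b)^2/\tau}\,dx .
$$
Since $b/\sqrt\tau\to0$, this exceeds $\lambda_3$ throughout $B(0,t^3/2)$ for large $t$. Thin the marked nodes to intensity $\lambda_3$ in this ball, and discard those outside it. Then add fictitious nodes outside the ball to obtain a Poisson process $\Xi$ of intensity $\lambda_3$ on $\R^2$.

Let the nodes of $\Xi$ move during $[\tau/2,\tau]$, with the real nodes following their own trajectories. With probability at least $1-e^{-t}$, none of the nodes added outside the ball enters $B(0,t^2+r)$. By~\eqref{eq:psss}, with probability at least $1-\exp(-c\tau/\log^6\tau)$ the target percolates in the system $\Xi$ at some time in this interval. Suppose that none of the three exceptional events occurs. Then an infinite path from the target, stopped at its first node outside $B(0,t^2)$, consists of real nodes, and so $V_0$ fails. The lemma follows because $b^2=\tau/\sqrt{\log t}$, $\log t=o(b^2)$ and $\log^6\tau=o(\sqrt{\log t})$.
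\end{proof}

\section{The percolation time in $d\ge3$}\label{sec:perc3}

We try to connect the target to infinity along a chain of cubes of doubling sizes. By transience, most of the nodes in a cube of side $2^j$ never return to it after a time of order $4^j$, and never visit the much smaller cubes of the chain. Using only these nodes makes different times and different scales independent. A failure at scale $j$ has probability at most $\exp(-c2^{j(d-1)})$ and affects a time interval of length of order $4^j$. Since $d-1\ge2$, the cost per unit time is bounded below uniformly in $j$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:perc} for $d\ge3$}]
With positive probability no node visits $B$ during $[0,1]$. So by~\eqref{eq:fekete}, $\gamma_\perc$ exists and is finite. It remains to show that $\pr{A_\perc(n)}$ decays exponentially along the integers.

\emph{The cubes and their nodes.}
Fix $\eps>0$ with $(1-2\eps)\lambda>\lc$, and let $\kappa=\kappa((1-2\eps)\lambda)$ be as in (P3). Let $j_0$ be a large integer, to be chosen later, and define
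$$
   Q_{j_0}=[-2^{j_0+2},2^{j_0+2}]^d,\qquad Q_j=[2^j,2^{j+2}]^d\quad\text{for }j>j_0 .
$$
For each $j\ge j_0$, the intersection $Q_j\cap Q_{j+1}$ is a cube of side $2^{j+1}$. Given positive integers $K$ and $J$, for $j\ge j_0$ and $1\le k\le n$ let $\mathcal S_{j,k}$ be the set of paths $\omega$ such that
\begin{enumerate}[(a)]
\item $\omega(k)\in Q_j$;
\item $\omega(s)\notin Q_j$ for all $s\ge k+K4^j$;
\item $\omega$ never visits a cube $Q_i$ with $j_0\le i\le j-J$.
\end{enumerate}
Given $\omega(k)=x\in Q_j$, the future and the past of $\omega$ are Brownian motions started from $x$. By scaling, (b) fails with probability at most $\pr{|W_s|\le8\sqrt d\text{ for some }s\ge K}$, where $W$ is a Brownian motion started from the origin. This tends to $0$ as $K\to\infty$. Condition (c) is void for $j<j_0+J$. Otherwise $|x|\ge\sqrt d\,2^j$ and the cubes in (c) lie in $B(0,\sqrt d\,2^{j-J+2})$, so (c) fails with probability at most $2\cdot2^{-(J-2)(d-2)}$. We can thus fix $K$ and $J$, independently of $j_0$, so that the conditional probability $\pi_j(x)$ of (b) and (c) is always at least $1-\eps$. By construction,
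\begin{equation}\label{eq:disjoint}
   \mathcal S_{j,k}\cap\mathcal S_{j,k'}=\emptyset\ \text{ if }|k-k'|\ge K4^j,\qquad
   \mathcal S_{j,k}\cap\mathcal S_{j',k'}=\emptyset\ \text{ if }|j-j'|\ge J .
\end{equation}

Give each trajectory an independent uniform mark in $[0,1]$. Let $\eta_{j,k}$ consist of the positions at time $k$ of the trajectories $\omega\in\mathcal S_{j,k}$ whose mark is at most $(1-\eps)/\pi_j(\omega(k))$. Then $\eta_{j,k}$ is a Poisson process of intensity $(1-\eps)\lambda$ on $Q_j$. Also, $\eta_{j,k}\cap\eta_{j+1,k}$ is a Poisson process of intensity at least $(1-2\eps)\lambda$ on $Q_j\cap Q_{j+1}$.

\emph{Good scales and anchored times.}
Call $(j,k)$ \emph{good} if the graph on $\eta_{j,k}$ has at most one component with $\kappa2^{jd}$ or more nodes, and the graph on $\eta_{j,k}\cap\eta_{j+1,k}$ has a component with at least $\kappa2^{(j+1)d}$ nodes. Otherwise call it \emph{bad}. By (P3) and $d\ge3$, once $j_0$ is large we have
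$$
   \pr{(j,k)\text{ is bad}}\le e^{-c_14^j}\qquad\text{for all }j\ge j_0,
$$
where $c_1>0$ does not depend on $j_0$. Call $k$ \emph{anchored} if some node in $B$ belongs to a component of the graph on $\eta_{j_0,k}$ with at least $\kappa2^{j_0d}$ nodes.

Suppose that $k$ is anchored and that $(j,k)$ is good for all $j\ge j_0$. The large component of $\eta_{j,k}\cap\eta_{j+1,k}$ is contained in the unique large component of $\eta_{j,k}$ and in that of $\eta_{j+1,k}$. So all these components are connected to each other, and the target percolates at time $k$. Let $X$ be the number of bad pairs $(j,k)$, and let $Y$ be the number of anchored times. We have shown that
\begin{equation}\label{eq:XY}
   A_\perc(n)\subseteq\{Y\le X\}.
\end{equation}

\emph{There are many anchored times.}
Put $s=2^{j_0}$. Call a point $y$ of $\Phi=\Phi_{(1-\eps)\lambda}$ \emph{rich} if its component in $\Phi\cap(y+[-s,s]^d)$ has at least $\kappa s^d$ points. The rich points form a stationary process. By (P3), for large $j_0$ a given cube of side $s$ contains, with probability at least $1/2$, a component with at least $\kappa s^d$ points, and all these points are rich. So the rich points have intensity at least $\kappa/2$. By the Cauchy--Schwarz inequality, $B$ contains a rich point with probability at least
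$$c_0:=\frac{(\kappa v/2)^2}{\lambda v+\lambda^2v^2}.$$
For large $j_0$ we have $B+[-s,s]^d\subseteq Q_{j_0}$. Hence each $k$ is anchored with probability at least $c_0$, which does not depend on $j_0$. By~\eqref{eq:disjoint}, these events are independent within each residue class of $k$ modulo $K4^{j_0}$. Chernoff's bound, applied to each class, gives $\pr{Y\le c_0n/2}\le Ce^{-cn}$.

\emph{There are few bad pairs.}
Let $X_j$ be the number of $k$ for which $(j,k)$ is bad, let $m=K4^j$, and let $\theta=c_1/(2K)$. Whether $(j,k)$ is bad is determined by the marked trajectories in $\mathcal S_{j,k}$. By~\eqref{eq:disjoint}, these events are independent within each residue class of $k$ modulo $m$. H\"older's inequality over the $m$ classes gives
$$
   \E{e^{\theta X_j}}\le\big(1+e^{\theta m}e^{-c_14^j}\big)^{n/m}\le\exp\big(ne^{-c_14^j/2}\big).
$$
Again by~\eqref{eq:disjoint}, the $X_j$ are independent within each residue class of $j$ modulo $J$. A second application of H\"older's inequality gives
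$$
   \E{e^{\theta X/J}}\le\exp\Big(\frac nJ\sum_{j\ge j_0}e^{-c_14^j/2}\Big).
$$
We now choose $j_0$ so large that the last sum is at most $\theta c_0/4$. Then $\pr{X\ge c_0n/2}\le\exp(-\theta c_0n/(4J))$. Together with~\eqref{eq:XY} and the bound for $Y$, this proves that $\gamma_\perc>0$.
\end{proof}

\section{Concluding remarks and questions}\label{sec:questions}

The model was introduced by van den Berg, Meester and White~\cite{BMW}, from whom we take the device of keeping only the slow nodes. The percolation time was first studied by Sinclair and Stauffer~\cite{SS}. To our knowledge, the bounds of~\cite{PSS} and~\cite{PSSS} quoted in the introduction were the best available for the three times considered here. For large $\lambda$ and $d\ge3$, Stauffer~\cite{Stauffer} obtained an exponential tail in a different problem, where the target may use the motion of the nodes to evade detection. Percolation times have also been bounded for scale-free graphs by Gracar and Grauer~\cite{GG}, and for finite systems on manifolds by Srinivasan, Dhara and Honnappa~\cite{SDH}. The latter authors obtain independent trials by discarding the trajectories seen in earlier trials. Section~\ref{sec:perc3} uses a related idea on all scales at once.

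Large deviations for the occupation time of a Poisson system go back to Cox and Griffeath~\cite{CG} and, for Brownian particles, to Deuschel and Wang~\cite{DW}. The cost $(\sqrt\rho-\sqrt\lambda)^2$ of maintaining density $\rho$ in the plane is of the kind found there. For the isolation time, the required density grows with $t$. The conditioning in Lemma~\ref{lem:upper} is an analogue of the conditioning on a sublattice used by Bolthausen, Deuschel and Zeitouni~\cite{BDZ} for the entropic repulsion of the free field. The profile $h$ in Proposition~\ref{pro:planar} and the constant in Theorem~\ref{thm:perc} parallel the disconnection bound of Li and Sznitman~\cite{LS} for random interlacements. The decomposition in Lemma~\ref{lem:dense} is of the type used for moving traps in~\cite{DGRS}. That isolation is the main obstruction to percolation at high density, which underlies Theorem~\ref{thm:nonperc} for $d=2$, was shown for the static model by Penrose~\cite{Penrose91}.

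It is proved in~\cite{PSS} that a locally bounded motion of the target, independent of the nodes, cannot increase $\pr{T_\isol>t}$. The upper bounds in Theorem~\ref{thm:isol} therefore hold for all such motions.

For $d\ge3$ we have characterized the three constants only through~\eqref{eq:fekete}, and we do not have closed forms for them. We close with two questions about these constants.

{\bf Question.} For $d\ge3$, how does $\gamma_\perc$ behave as $\lambda\downarrow\lc$?

{\bf Question.} For $d=2$, the tails of $T_\isol$ and $T_\nonperc$ agree to the precision of~\eqref{eq:planar}. For $d\ge3$, is $\gamma_\nonperc>\gamma_\isol$ for every $\lambda>\lc$?

\end{document}
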